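\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title{Charge flux and the critical small data theory for the cubic Dirac equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An elementary proof is given of the theorem of Candy and Herr on global
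well-posedness and scattering for cubic Dirac equations in dimension $d=2,3$,
for small data of critical regularity and uniformly in the mass. The proof
rests on one bilinear $L^2$ estimate, which is derived from conservation of
charge and a $TT^*$ argument. It needs no bilinear restriction theory, null
frames, or decompositions in angle or modulation. The global massless and
non-relativistic limits are recovered as well.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper is concerned with the cubic Dirac equation
\begin{equation}\label{eq:cd}
 -i\gamma^\mu\p_\mu\psi+m\psi=F(\psi),\qquad \psi(0)=f,
\end{equation}
where $\psi:\R_+\times\R^d\to\C^N$, $\R_+=[0,\infty)$, $(d,N)=(2,2)$ or $(3,4)$,
and $m\in\R$. Write $\beta=\gamma^0$, $\alpha^k=\gamma^0\gamma^k$ and
$\overline\psi=\psi^\dagger\beta$. We assume that $F(\psi)=F(\psi,\psi,\psi)$,
where $F(\psi_1,\psi_2,\psi_3)$ is a linear combination of terms
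\begin{equation}\label{eq:F}
 (\overline{\psi_1}\mathbf A_1\psi_2)\mathbf A_2\psi_3,
 \qquad \mathbf A_i\alpha^k=\alpha^k\mathbf A_i\quad(1\le k\le d).
\end{equation}
This is the class treated by Candy and Herr \cite{CH}. It contains the Soler
model $(\overline\psi\psi)\psi$. It also contains the Thirring model
$(\overline\psi\gamma^\mu\psi)\gamma_\mu\psi$, which by the Fierz identities
\cite{NP,BC} equals $(\overline\psi\psi)\psi$ if $d=2$ and
$(\overline\psi\psi)\psi-(\overline\psi\gamma^5\psi)\gamma^5\psi$ if $d=3$.

The three theorems below are due to Candy and Herr. Our contribution is a short
proof of the first and main one. The other two follow from the same estimates.

\subsection{Global well-posedness and scattering for small initial data}

The critical exponents are $s_d=\frac{d-1}2$ at high frequencies and
$\sigma_d=\frac{d-2}2$ at low frequencies. With $D=-i\nabla$ and
$\lr\xi_m=(m^2+|\xi|^2)^{1/2}$, set
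\[
 \cH_m=\alpha\cdot D+m\beta,\qquad \cU_m(t)=e^{-it\cH_m},\qquad
 \|f\|_{H^{s,\sigma}_m}=\big\||D|^\sigma\lr D_m^{s-\sigma}f\big\|_{L^2}.
\]
The solution space $S^{s,\sigma}_m$ of \cite{CH} has the norm
\[
 \|\psi\|_{S^{s,\sigma}_m}
 =\big\||D|^\sigma\lr D_m^{s-\sigma}\cU_m(-t)\psi\big\|_{\ell^2U^a},
\]
see Section \ref{sec:setup}. Throughout, $a$ is any fixed number with
$\frac85<a<2$. This includes the range $0<\frac1a-\frac12\le\frac1{100d}$ used
in \cite{CH}.

\begin{theorem}\label{thm:gwp}
Let $d\in\{2,3\}$, $s\ge s_d$ and $0\le\sigma\le\sigma_d$. There is $\delta>0$
with the following property. For every $m\in\R$ and every $f$ with
$\|f\|_{H^{s_d,\sigma_d}_m}\le\delta$, equation \eqref{eq:cd} has exactly one
solution $\psi\in S^{s_d,\sigma_d}_m\cap C(\R_+;H^{s_d,\sigma_d}_m)$, and
$\cU_m(-t)\psi(t)$ converges in $H^{s_d,\sigma_d}_m$ as $t\to\infty$. If also
$f\in H^{s,\sigma}_m$, then $\psi\in S^{s,\sigma}_m\cap C(\R_+;H^{s,\sigma}_m)$
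and the convergence holds in $H^{s,\sigma}_m$. In both cases the map
$f\mapsto\psi$ is $C^\infty$.
\end{theorem}

Critical small data results were first obtained by Bejenaru and Herr
\cite{BH1,BH2} for $m\ne0$, and by Bournaveas and Candy \cite{BC} for $m=0$.
These papers adapt Tataru's null frame spaces \cite{Tataru}. The uniform
statement was proved in \cite{CH} by combining Candy's atomic bilinear
restriction theorem \cite{Candy} with a case analysis in frequency, angle and
modulation. Large solutions are the subject of the recent preprint \cite{CHN}.
We have not had access to its full text, and use nothing from it.

\subsection{The massless limit}

For $m\to0$, the solutions are compared after the linear flows have been removed.

\begin{theorem}\label{thm:massless}
Let $0\le\sigma\le\sigma_d$ and $W_m=|D|^\sigma\lr D_m^{s_d-\sigma}$. There is
$\delta>0$ such that, if $f^{(m)}\in H^{s_d,\sigma}_m$,
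$\|f^{(m)}\|_{H^{s_d,\sigma_d}_m}\le\delta$, and $W_mf^{(m)}\to W_0f^{(0)}$ in
$L^2$ as $m\to0$, then the corresponding solutions satisfy
\[
 W_m\cU_m(-t)\psi^{(m)}\to W_0\cU_0(-t)\psi^{(0)}\quad\text{in }\ell^2U^a.
\]
\end{theorem}

\subsection{The non-relativistic limit}

With speed of light $1\le c<\infty$, the equation reads
\begin{equation}\label{eq:c}
 -i\gamma^0\p_t\psi-ic\gamma^k\p_k\psi+c^2\psi=F(\psi),
\end{equation}
and its propagator is $\cV_c(t)=\cU_c(ct)$. For $c=\infty$ it is replaced by
\begin{equation}\label{eq:nls}
 -i\gamma^0\p_t\psi-\tfrac12\Delta\psi=F_1(\psi),\qquad
 F_1(\psi)=\frac1{2\pi}\int_0^{2\pi}e^{i\theta\beta}F(e^{-i\theta\beta}\psi)\,d\theta,
\end{equation}
with propagator $\cV_\infty(t)=e^{it\beta\Delta/2}$. Put
$\widetilde W_c=|D|^{\sigma_d}\lr{c^{-1}D}_1^{1/2}$ for $1\le c\le\infty$.

\begin{theorem}\label{thm:nonrel}
There is $\delta>0$ such that, for $1\le c\le\infty$ and
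$\|\widetilde W_cf^{(c)}\|_{L^2}\le\delta$, equation \eqref{eq:c}, respectively
\eqref{eq:nls}, has a unique global solution with data $f^{(c)}$ and
$\widetilde W_c\cV_c(-t)\psi^{(c)}\in\ell^2U^a$. If
$\widetilde W_cf^{(c)}\to\widetilde W_\infty f^{(\infty)}$ in $L^2$ as
$c\to\infty$, then
\[
 \widetilde W_c\cV_c(-t)\psi^{(c)}\to
 \widetilde W_\infty\cV_\infty(-t)\psi^{(\infty)}\quad\text{in }\ell^2U^a.
\]
\end{theorem}

Since $\ell^2U^a\subset L^\infty_tL^2_x$, the scattering states converge in both
limits.

\subsection{Key ideas and novelties}

Let $Q(\varphi,\psi)^2$ be the Minkowski product of the charge currents of
$\varphi$ and $\psi$. The quantity $Q$ dominates the null forms in \eqref{eq:F}.
It also obeys Ptolemy's inequality, so the four spinors in the dualised
nonlinearity can be paired as we wish. This reduces the theory to the estimate
\begin{equation}\label{eq:key}
 \|Q(\cU_mv,\cU_mu)\|_{L^2_{t,x}}\lesssim
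 \|v\|_{U^p(L^2)}\|u\|_{U^2(H^{s_d,\sigma_d}_m)}\qquad\text{for some }p>2.
\end{equation}
There is no frequency localisation in \eqref{eq:key}, and therefore no need for
a high-low gain in order to sum over low frequencies.

For $p=2$, estimate \eqref{eq:key} is a statement about free waves, but it is
too weak to close an iteration. The passage to $p>2$ is the main difficulty, and
it is here that \cite{CH} uses bilinear restriction theory. We show instead that
the operators $g\mapsto\ind_I(t)Q(\varphi,\cU_m(t)g)$, suitably linearised, are
almost orthogonal for separated time intervals $I$. The reason is that the
singular part of the $TT^*$ kernel lies on light cones, where it sees exactly
the charge flux of $\varphi$. This flux is at most the total charge, whatever
the mass and the frequency.

Several ideas come from earlier work. That a bilinear $L^2$ bound in
$U^p\times U^2$ can replace null frames was discovered in \cite{Candy,CHwm},
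where such bounds are proved with Tao's wave tables \cite{Tao1}. The closest
precursor of our statement about time intervals is Tao's fungibility theorem for
transverse waves \cite{Tao2}. Its proof contains a $TT^*$ counting argument, but
also relies on wave tables. Flux through null hypersurfaces is a classical tool
for bilinear estimates \cite{KM,Tataru,Tao1}. Our estimate for free waves
follows the Cauchy--Schwarz method of \cite{KM,FK}, in the Lorentz invariant
form used for the Klein--Gordon equation in, for instance, \cite{Jeavons}. The
projections $E_{\pm\omega}$ below are used to exhibit null structure in
\cite{BC}. Li \cite{Li} combines them with the charge current to estimate
frequency localised free waves in $d=3$, with constants that grow in time if
$m\neq0$. Finally, the scheme for the two limits in Section \ref{sec:limits} is
that of \cite{CH}, although no result of that paper is used.

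\subsection{Outline of the paper}

Section \ref{sec:setup} contains the algebra of $Q$ and the function spaces.
Estimate \eqref{eq:key} is proved in Section \ref{sec:bil}, and the trilinear
estimate in Section \ref{sec:mult}. Theorem \ref{thm:gwp} is proved in Section
\ref{sec:gwp}, and the two limits in Section \ref{sec:limits}.

\section{Setup}\label{sec:setup}

Implicit constants never depend on $m$. We usually drop the index $m$, and write
\[
 H=H^{s_d,\sigma_d}_m,\qquad w(\xi)=w_m(\xi)=|\xi|^{\sigma_d}\lr\xi^{1/2},
 \qquad\text{so that }\|f\|_H=\|w(D)f\|_{L^2}.
\]

\subsection{Dirac equation}

The matrices $\alpha^1,\dots,\alpha^d,\beta$ are Hermitian, anticommute, and
square to $1$. They are the Pauli matrices $\sigma^1,\sigma^2,\sigma^3$ if
$d=2$, and we use the Dirac representation if $d=3$. Since
$\cH(\xi)^2=\lr\xi^2$, the symbol of the propagator is
\begin{equation}\label{eq:prop}
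 e^{-it\cH(\xi)}=\frac12\sum_\pm e^{\mp it\lr\xi}\Big(1\pm\frac{\cH(\xi)}{\lr\xi}\Big).
\end{equation}

The current of $z\in\C^N$ is $\rho_z=|z|^2$,
$j_z=(z^\dagger\alpha^kz)_{1\le k\le d}$. For a unit vector $\omega$, the
matrices $E_{\pm\omega}=\frac12(1\pm\alpha\cdot\omega)$ are complementary
orthogonal projections. Any matrix which anticommutes with $\alpha\cdot\omega$
exchanges their ranges. We have
\begin{equation}\label{eq:E}
 |E_{\pm\omega}z|^2=\tfrac12(\rho_z\pm\omega\cdot j_z),
\end{equation}
and in particular $|j_z|\le\rho_z$. For any pair $(\rho,j)$ with $|j|\le\rho$,
the matrix $\rho-j\cdot\alpha$ is nonnegative. Its square root $L$ satisfies
\begin{equation}\label{eq:L}
 |L|^2\le2\rho,\qquad |LE_\omega|^2=\rho-j\cdot\omega,
\end{equation}
because $E_\omega(j\cdot\alpha)E_\omega=(j\cdot\omega)E_\omega$. Define
\[
 Q(z,z')=(\rho_z\rho_{z'}-j_z\cdot j_{z'})^{1/2}=|(\rho_z-j_z\cdot\alpha)^{1/2}z'|.
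\]
Thus $Q$ is symmetric, and a seminorm in each argument.

\begin{lemma}[Null structure]\label{lem:null}
If $z_0,\dots,z_3\in\C^N$ and $\{i,k,l\}=\{1,2,3\}$, then
\[
 |\overline{z_0}F(z_1,z_2,z_3)|\lesssim Q(z_0,z_3)Q(z_1,z_2)
 \le Q(z_0,z_k)Q(z_i,z_l)+Q(z_0,z_l)Q(z_i,z_k).
\]
\end{lemma}

\begin{proof}
For $\mathbf A$ as in \eqref{eq:F}, the matrix $\beta\mathbf A$ anticommutes
with every $\alpha^k$. Choose $\omega$ with $j_z=|j_z|\omega$. By
Cauchy--Schwarz and \eqref{eq:E},
\[
 |\overline z\mathbf Az'|\le|\mathbf A|\big(|E_\omega z||E_{-\omega}z'|
 +|E_{-\omega}z||E_\omega z'|\big)\le|\mathbf A|\,Q(z,z').
\]
This gives the first inequality. For the second, we may assume $|z_n|=1$. Let
$e_0,\dots,e_3$ be an orthonormal basis of $\R^4$, and put
$X_n=(j_{z_n},(1-|j_{z_n}|^2)^{1/2}e_n)\in\R^{d+4}$. Then
$|X_n-X_{n'}|=\sqrt2\,Q(z_n,z_{n'})$ for $n\ne n'$. If $i=3$, the claim is
Ptolemy's inequality for these four points. Otherwise it is trivial.
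\end{proof}

The current of a free wave $\cU(t)f$ satisfies $\p_t\rho+\nabla\cdot j=0$. We
also use charge conjugation, given by $\mathcal Cz=\sigma^1z^*$ if $d=2$ and
$\mathcal Cz=\gamma^2z^*$ if $d=3$, where $z^*$ is the complex conjugate. This
antiunitary map commutes with each $\alpha^k$ and anticommutes with $\beta$.
Hence it preserves currents, commutes with $\cU(t)$, and exchanges the positive
and negative spectral subspaces of $\cH$.

\subsection{Fourier multipliers}

Fix a smooth radial function $0\le\chi\le1$ which equals $1$ for $|\xi|\le1$ and
$0$ for $|\xi|\ge2$. For $\lambda\in2^\Z$, let $P_{\le\lambda}=\chi(D/\lambda)$
and $P_\lambda=P_{\le\lambda}-P_{\le\lambda/2}$.

\subsection{The spaces $U^p$ and $V^p$}

Let $Y$ be a Hilbert space and $1\le p<\infty$. A $U^p(Y)$ atom is a finite sum
$\sum_k\ind_{I_k}(t)f_k$, with disjoint intervals
$I_k=[t_k,t_{k+1})\subset\R_+$ and $\sum_k\|f_k\|_Y^p\le1$. The space $U^p(Y)$
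consists of the $\ell^1$ combinations of atoms, with the infimum of the $\ell^1$
norms as its norm. We let $V^p(Y)$ be the Banach space of \emph{continuous}
functions $u:\R_+\to Y$ for which
\[
 \|u\|_{V^p(Y)}=\sup_{0=t_0<\dots<t_n}
 \Big(\|u(0)\|_Y^p+\sum_k\|u(t_{k+1})-u(t_k)\|_Y^p\Big)^{1/p}<\infty.
\]
Such functions have a limit as $t\to\infty$. We need only the following basic
facts, see \cite{KT} and \cite[Section 2]{HHK}:
\begin{equation}\label{eq:emb}
 V^p\subset U^q\ \text{ and }\ U^p\subset U^q\quad(p<q),\qquad
 \|u\|_{V^p}\lesssim\|u\|_{U^p}\quad\text{for continuous }u.
\end{equation}
Finally, $\|u\|_{\ell^2U^a}^2=\sum_\lambda\|P_\lambda u\|_{U^a(L^2)}^2$. Since
$a<2$, Minkowski's inequality applied to atoms shows that
\begin{equation}\label{eq:l2}
 V^b(L^2)\subset U^a(L^2)\subset\ell^2U^a\qquad(b<a).
\end{equation}

In terms of $u=\cU(-t)\psi$, equation \eqref{eq:cd} means
\begin{equation}\label{eq:duh}
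 u=f+\cT(u,u,u),\qquad
 \cT(u_1,u_2,u_3)(t)=i\int_0^t\cU(-t')\beta F(\cU u_1,\cU u_2,\cU u_3)(t')\,dt'.
\end{equation}
We abbreviate $\cT(u)=\cT(u,u,u)$. By the Sobolev embeddings
$H\subset\dot H^{s_d}\subset L^{2d}$ and $L^{2d/3}\subset\dot H^{(d-3)/2}$, the
integral is defined in $\dot H^{(d-3)/2}$ whenever $u_i\in L^\infty_tH$.

\section{Bilinear estimates}\label{sec:bil}

We allow the first argument of $Q$ to be a sequence
$\varphi=(\varphi_n)\in\ell^2$ of spinors. Its current is then the sum of the
currents of the $\varphi_n$, so that
$Q(\varphi,\psi)^2=\sum_nQ(\varphi_n,\psi)^2$.

\begin{theorem}\label{thm:bil}
Let $2<p<\frac83$. For all $m\in\R$,
\[
 \|Q(\cU v,\cU u)\|_{L^2(\R_+\times\R^d)}\lesssim
 \|v\|_{U^p(L^2_x\ell^2)}\|u\|_{U^2(H)}.
\]
\end{theorem}

In the three lemmas below we assume $m\ne0$. The case $m=0$ of the theorem is
obtained at the end by Fatou's lemma.

\subsection{Free waves}

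\begin{lemma}\label{lem:free}
We have $\|Q(\cU f,\cU g)\|_{L^2(\R^{1+d})}\lesssim\|f\|_{L^2_x\ell^2}\|g\|_H$.
\end{lemma}

\begin{proof}
It suffices to treat a single spinor $f$, and we may take $\widehat f,\widehat g$
bounded and compactly supported. By subadditivity of $Q$ and charge conjugation,
we may assume that $f$ and $g$ lie in the positive spectral subspace of $\cH$.
Up to a constant, the space-time Fourier transform of $\cU f\otimes\cU g$ at
$(-\tau,\zeta)$ is then
\[
 \Phi(\tau,\zeta)=\int\widehat f(\xi)\otimes\widehat g(\eta)\,d\nu,\qquad
 \xi=\zeta-\eta,\qquad d\nu=\delta_0(\tau-\lr\xi-\lr\eta)\,d\eta.
\]
On its support, $M^2:=\tau^2-|\zeta|^2\ge4m^2$. We first show that
\begin{equation}\label{eq:scalar}
 \int M^2\cI^2\,d\tau d\zeta\lesssim\|f\|_{L^2}^2\|g\|_H^2,\qquad\text{where }
 \cI(\tau,\zeta)=\int\frac{|\widehat f(\xi)||\widehat g(\eta)|}
 {\lr\xi^{1/2}\lr\eta^{1/2}}\,d\nu.
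\end{equation}
By Cauchy--Schwarz, this follows from
\begin{equation}\label{eq:ellipse}
 M^2\int\frac1{|\eta|^{d-2}\lr\eta}\,\frac{d\nu}{\lr\xi\lr\eta}\lesssim1.
\end{equation}
If $d=3$, use cylindrical coordinates about the $\zeta$ axis. The Jacobian is at
most $|\eta|$, so \eqref{eq:ellipse} reduces to the case $d=2$.

Let $d=2$. The measure $d\nu/(\lr\xi\lr\eta)$ is Lorentz invariant. In the frame
where $(\tau,\zeta)$ becomes $(M,0)$, it is the measure $d\theta/M$ on a circle
of radius $(M^2/4-m^2)^{1/2}\le M/2$. Boosting back gives
$\lr\eta=\frac\tau2+\kappa\cos\theta$ with $0\le\kappa\le|\zeta|/2$. Hence the
left side of \eqref{eq:ellipse} is
\[
 M\int_0^{2\pi}\frac{d\theta}{\tau/2+\kappa\cos\theta}
 =\frac{2\pi M}{(\tau^2/4-\kappa^2)^{1/2}}\le4\pi.
\]
This proves \eqref{eq:scalar}. As $|\Phi|\le\tau\cI$ and $\tau/M$ is bounded on
the support, it also shows that $\Phi\in L^2$.

Now $Q(z,z')^2=(z\otimes z')^\dagger G(z\otimes z')$ with
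$G=1-\sum_k\alpha^k\otimes\alpha^k$. By Plancherel's theorem, it remains to
prove $|\Phi^\dagger G\Phi|\lesssim M^2\cI^2$. Let $\omega=\zeta/|\zeta|$. From
$\alpha^k\cH(\xi)+\cH(\xi)\alpha^k=2\xi_k$ we get
$j_{\widehat f(\xi)}=|\widehat f(\xi)|^2\xi/\lr\xi$, and likewise for $g$. The
numbers $\lr\xi\pm\omega\cdot\xi$ and $\lr\eta\pm\omega\cdot\eta$ are positive,
and their sum is $\tau\pm|\zeta|$. So by \eqref{eq:E}, the components
$\Phi_{\iota\iota'}=(E_{\iota\omega}\otimes E_{\iota'\omega})\Phi$, for signs
$\iota,\iota'$, satisfy
\[
 |\Phi_{\iota\iota'}|\le(\tau+\iota|\zeta|)^{1/2}(\tau+\iota'|\zeta|)^{1/2}\,\cI.
\]
Write $G$ in an orthonormal basis of $\R^d$ containing $\omega$. The part
$1-(\alpha\cdot\omega)\otimes(\alpha\cdot\omega)$ annihilates $\Phi_{++}$ and
$\Phi_{--}$, while each remaining term reverses both signs. Therefore
\[
 |\Phi^\dagger G\Phi|\lesssim|\Phi_{+-}|^2+|\Phi_{-+}|^2+|\Phi_{++}||\Phi_{--}|
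 \lesssim M^2\cI^2.\qedhere
\]
\end{proof}

\subsection{Separated time intervals}

Fix a regularisation parameter $\varepsilon>0$, on which no constant will
depend. Let $K(t,x)$ be the convolution kernel of
$\cU(t)e^{-\varepsilon\lr D}w(D)^{-2}$. We write $x_\Gamma$ for the orthogonal
projection of $x$ onto a two-dimensional subspace $\Gamma\subset\R^d$, and
$d\Gamma$ for the rotation invariant probability measure on these subspaces. If
$d=2$, then simply $\Gamma=\R^2$.

\begin{lemma}\label{lem:kernel}
There is a scalar function $k$ with $|k(t,r)|\lesssim t^{-1/2}|t-r|^{-1/2}$ such
that, for $t>0$,
\[
 K(t,x)=\int k(t,|x_\Gamma|)\,E_{x_\Gamma/|x_\Gamma|}\,d\Gamma+O(t^{-1}).
\]
\end{lemma}

\begin{proof}
We have $w(\xi)^{-2}=|\xi|^{2-d}\lr\xi^{-1}$. In polar coordinates, the measure
$|\xi|^{2-d}d\xi$ is a constant times the average of the Lebesgue measures on
the planes $\Gamma$. So it suffices to compute the integral over one plane. Put
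$r=|x_\Gamma|$ and $\omega=x_\Gamma/r$. For $\Real z>0$,
\[
 B(z):=\frac1{2\pi}\int_\Gamma e^{ix\cdot\eta-z\lr\eta}\frac{d\eta}{\lr\eta}
 =\frac{e^{-|m|R}}R,\qquad R=(r^2+z^2)^{1/2},\quad\Real R>0.
\]
For real $z$ this is the partial Fourier transform of the Yukawa potential in
$\R^3$, and the general case follows by analyticity. Let
$Z(z)=\int_0^\infty B(z+y)\,dy$, which is the same integral with $\lr\eta^2$ in
the denominator. By \eqref{eq:prop}, the contribution of $\Gamma$ to $K$ is a
constant times
\begin{equation}\label{eq:plane}
 \sum_\pm\Big[B\pm\big(-i(\alpha\cdot\omega)\p_r+m\beta\big)Z\Big](\varepsilon\pm it).
\end{equation}
Let $z=\varepsilon+it$. We claim that
\begin{equation}\label{eq:BZ}
 |B(z)|\le t^{-1/2}|t-r|^{-1/2},\qquad |mZ(z)|\lesssim t^{-1},\qquad
 |-i\p_rZ(z)-B(z)|\lesssim t^{-1}.
\end{equation}
The values at $\varepsilon-it$ are the complex conjugates of those at $z$. Hence
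\eqref{eq:BZ} shows that \eqref{eq:plane} equals
$4\Real B(z)\,E_\omega+O(t^{-1})$, which proves the lemma.

The first bound in \eqref{eq:BZ} follows from
$|B(z)|\le|z-ir|^{-1/2}|z+ir|^{-1/2}$. For the other two, we use the identities
$|m|B=-z^{-1}\p_z(RB)$ and $\p_rB=rz^{-1}\p_zB$. Integration by parts gives
\[
 |m|Z=\frac{RB}z-\int_0^\infty\frac{(RB)(z+y)}{(z+y)^2}\,dy,\qquad
 -i\p_rZ-B=\frac{ir-z}zB-ir\int_0^\infty\frac{B(z+y)}{(z+y)^2}\,dy.
\]
Here $|z|\ge t$, $|RB|\le1$, and $|(ir-z)B|\le1$ because $|z-ir|\le|z+ir|$.
Moreover $|z+y|^2\ge y^2+t^2$, and
\[
 r|B(z+y)|\le\Big(\frac r{|z+y-ir|}\Big)^{1/2}
 \le\Big(\frac{t+|r-t|}{\max\{y,|r-t|\}}\Big)^{1/2}\le(t/y)^{1/2}+1.
\]
So every term is $O(t^{-1})$.
\end{proof}

A \emph{unit current} is a pair $(\rho,j)\in C(\R;L^1(\R^d))$ such that
\[
 \p_t\rho+\nabla\cdot j=0,\qquad |j|\le\rho,\qquad \int\rho\,dx\le1.
\]
Given a unit current and a bounded interval $I$, define
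$A_I:L^2(\R^d)\to L^2(\R^{1+d})$ by
\[
 A_Ig=\ind_I(t)\,L(t,x)\,\cU(t)e^{-\varepsilon\lr D/2}w(D)^{-1}g,\qquad
 L=(\rho-j\cdot\alpha)^{1/2}.
\]
This operator is bounded for each $\varepsilon>0$, since
$e^{-\varepsilon\lr\xi/2}w^{-1}\in L^2$. If the current is that of a free wave
$\varphi$, then $|L\psi|=Q(\varphi,\psi)$, and Lemma \ref{lem:free} gives the
uniform bound $\|A_I\|\lesssim1$.

\begin{lemma}[Almost orthogonality]\label{lem:orth}
Let $A_I$ and $A_J'$ be associated with two unit currents. If
$0<|I|\le\dist(I,J)$, then
\[
 \|A_I(A'_J)^*\|\lesssim\Big(\frac{|I|}{\dist(I,J)}\Big)^{1/4}.
\]
\end{lemma}

\begin{proof}
It suffices to prove
\begin{equation}\label{eq:orth}
 \|A_I(A_J')^*\|\lesssim T^{-1/2}(|I||J|)^{1/4}
 \qquad\text{if }|I|,|J|\le T\le\dist(I,J).
\end{equation}
Indeed, we can then cut $J$ into the pieces whose distance from $I$ lies in
$[T,2T)$, and sum over $T=2^n\dist(I,J)$, $n\ge0$.

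By taking adjoints, we may assume in \eqref{eq:orth} that $I$ lies to the right
of $J$. The kernel of the operator is $L(t,x)K(t-t',x-x')L'(t',x')$, with
$t\in I$ and $t'\in J$. By Lemma \ref{lem:kernel} and \eqref{eq:L}, its norm is
at most a constant times
\begin{equation}\label{eq:ker}
 T^{-1/2}\int|q|^{-1/2}(ee')^{1/2}\,d\Gamma+T^{-1}\rho(t,x)^{1/2}\rho'(t',x')^{1/2},
\end{equation}
where, with $\omega$ the direction of $(x-x')_\Gamma$,
\[
 q=t-t'-|(x-x')_\Gamma|,\qquad e=(\rho-j\cdot\omega)(t,x),\qquad
 e'=(\rho'-j'\cdot\omega)(t',x').
\]
The last term in \eqref{eq:ker} has Hilbert--Schmidt norm at most
$T^{-1}(|I||J|)^{1/2}$, which is acceptable.

For the first term, fix $\Gamma$ and $(t',x')$. Then $q$ is Lipschitz,
$\p_tq=1$ and $\nabla_xq=-\omega$. Let $0\le h\in C_c^\infty(\R)$ and
$\Theta(q)=\int_{-\infty}^qh$. Conservation of charge gives
\[
 \frac d{dt}\int\Theta(q)\rho\,dx=\int h(q)\,e\,dx,\qquad\text{hence}\qquad
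 \iint h(q)\,e\,dxdt\le\|h\|_{L^1}.
\]
By monotone convergence, the last bound holds for
$h(q)=|q|^{-1/2}\ind_{\{|q|<|I|\}}$. In the region $|q|\ge|I|$ we use
$\int e\,dx\le2$. Together these give the first of the bounds
\[
 \int_I\int|q|^{-1/2}e\,dxdt\lesssim|I|^{1/2},\qquad
 \int_J\int|q|^{-1/2}e'\,dx'dt'\lesssim|J|^{1/2}.
\]
The second, for fixed $(t,x)$, follows in the same way from $\p_{t'}q=-1$ and
$\nabla_{x'}q=\omega$. For scalar functions $g(t,x)$ and $g'(t',x')$,
Cauchy--Schwarz now yields
\[
 \iint|q|^{-1/2}(ee')^{1/2}|g||g'|
 \le\Big(\iint|q|^{-1/2}e'|g|^2\Big)^{\frac12}
 \Big(\iint|q|^{-1/2}e|g'|^2\Big)^{\frac12}
 \lesssim(|I||J|)^{1/4}\|g\|_{L^2}\|g'\|_{L^2}.
\]
Averaging in $\Gamma$ proves \eqref{eq:orth}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bil}}

By subadditivity of $Q$, we may assume that $u$ and $v$ are atoms. Summing the
squares over the steps of $u$, we may further assume that $u$ is constant in
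time. Thus we have to prove
\begin{equation}\label{eq:atom}
 \sum_kc_k^2\|Q(\cU f_k,\cU g)\|_{L^2(I_k\times\R^d)}^2\lesssim\|g\|_H^2,
\end{equation}
where the $I_k$ are finitely many disjoint intervals,
$\|f_k\|_{L^2_x\ell^2}=1$, and $\sum_kc_k^p\le1$. By monotone convergence, we
may take the $I_k$ bounded.

Let $m\ne0$, and let $A_k$ be the operator associated with $I_k$ and the current
of $\cU f_k$. Among the intervals which are at least as long as $I_k$ and lie on
a given side of it, the $n$-th closest has distance at least $(n-1)|I_k|$ from
$I_k$. If this interval is $I_l$, then $\|A_kA_l^*\|\lesssim n^{-1/4}$. This
follows from Lemma \ref{lem:free} for $n=1$, and from Lemma \ref{lem:orth} for
$n\ge2$. Consequently, for any set $\Lambda$ of $n$ indices,
\[
 \sum_{k,l\in\Lambda}\|A_kA_l^*\|\lesssim n^{7/4}.
\]
For $h\in L^2$, choose unit vectors $G_k$ with $\|A_kh\|=\lr{A_kh,G_k}$. Then
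\[
 \sum_{k\in\Lambda}\|A_kh\|\le\|h\|\Big\|\sum_{k\in\Lambda}A_k^*G_k\Big\|
 \lesssim n^{7/8}\|h\|.
\]
So the $n$-th largest of the numbers $\|A_kh\|$ is $O(n^{-1/8}\|h\|)$, and their
$\ell^q$ norm is $O(\|h\|)$ for every $q>8$. Since $p<\frac83$, the exponent
defined by $\frac1q=\frac12-\frac1p$ satisfies $q>8$. H\"older's inequality
gives $\sum_kc_k^2\|A_kh\|^2\lesssim\|h\|^2$. Taking $h=w(D)g$ and letting
$\varepsilon\to0$ proves \eqref{eq:atom}.

For $m=0$, take $\widehat g\in C_c^\infty$ by density. As $m\to0$, we have
$\cU_mf_k\to\cU_0f_k$ in $L^2_x$ and $\cU_mg\to\cU_0g$ in $L^\infty_x$, locally
uniformly in $t$, and $\|w_m(D)g\|_{L^2}\to\|w_0(D)g\|_{L^2}$. So
\eqref{eq:atom} passes to the limit. \qed

\section{Multilinear estimates}\label{sec:mult}

\begin{theorem}\label{thm:tri}
Let $\frac85<b<2$ and $r\ge0$. For $u_1,u_2,u_3\in U^2(H)$,
\begin{equation}\label{eq:tri}
 \|\cT(u_1,u_2,u_3)\|_{V^b(\dot H^r)}\lesssim
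 \sum_{i=1}^3\|u_i\|_{U^2(\dot H^r)}\prod_{k\ne i}\|u_k\|_{U^2(H)}.
\end{equation}
If $r=0$, the sum may be replaced by any one of its terms.
\end{theorem}

\begin{proof}
Let $p=b'\in(2,\frac83)$ and $\psi_i=\cU u_i$. Fix a partition $(t_n)$. By the
duality of $\ell^b(\dot H^r)$ and $\ell^p(\dot H^{-r})$, it suffices to bound
\begin{equation}\label{eq:quad}
 \Big|\iint\overline\varphi\,F(\psi_1,\psi_2,\psi_3)\,dxdt\Big|,\qquad
 \varphi=\cU v,\quad v=\sum_n\ind_{[t_n,t_{n+1})}f_n,
\end{equation}
where $v$ is a $U^p(\dot H^{-r})$ atom with
$\widehat{f_n}\in C_c^\infty(\R^d\setminus\{0\})$. Continuity then comes for
free: a function of finite $b$-variation has one-sided limits, and these agree
with its values because $\cT$ is continuous in $\dot H^{(d-3)/2}$.

Let $r=0$, and fix $i$. By Lemma \ref{lem:null}, the integrand is bounded by two
terms of the form $Q(\varphi,\psi_k)Q(\psi_i,\psi_l)$. Cauchy--Schwarz and
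Theorem \ref{thm:bil} give the claim, since $U^2\subset U^p$.

Let $r>0$. We first note that, for any sequence $(v_\lambda)_{\lambda\in2^\Z}$,
\begin{equation}\label{eq:sq}
 \Big(\sum_\lambda\|Q(\cU v_\lambda,P_{\le\lambda}\cU u)\|_{L^2_{t,x}}^2\Big)^{1/2}
 \lesssim\|(v_\lambda)\|_{U^p(L^2_x\ell^2)}\|u\|_{U^2(H)},
\end{equation}
and the same with $P_{\le\lambda/2}$ in place of $P_{\le\lambda}$. Indeed,
$P_{\le\lambda}\psi(x)=\int\check\chi(y)\psi(x-y/\lambda)\,dy$ with
$\check\chi\in L^1$. By Minkowski's inequality and a translation in $x$, the
left side is at most
\[
 \int|\check\chi(y)|\,
 \big\|Q\big((\cU v_\lambda(\cdot+y/\lambda))_\lambda,\cU u\big)\big\|_{L^2_{t,x}}\,dy.
\]
Translating the components of $(v_\lambda)$ does not change its norm, so Theorem
\ref{thm:bil} gives \eqref{eq:sq}.

Now write $F(\psi_1,\psi_2,\psi_3)$ as the telescoping sum over $\lambda$ of
\begin{equation}\label{eq:tele}
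 F(P_{\le\lambda}\psi_1,P_{\le\lambda}\psi_2,P_{\le\lambda}\psi_3)
 -F(P_{\le\lambda/2}\psi_1,P_{\le\lambda/2}\psi_2,P_{\le\lambda/2}\psi_3).
\end{equation}
The partial sums converge boundedly in $L^{2d/3}_x$ for each $t$. The difference
\eqref{eq:tele} is a sum of three terms. The $i$-th has $P_\lambda\psi_i$ in the
$i$-th slot, and $P_{\le\lambda}$ or $P_{\le\lambda/2}$ in the other slots. Its
Fourier support lies in $\{|\xi|\le6\lambda\}$, so we may replace $\varphi$ by
$P_{\le8\lambda}\varphi$ in \eqref{eq:quad}. By Lemma \ref{lem:null}, the $i$-th
terms contribute at most two sums of the form
\[
 \sum_\lambda\|Q(\lambda^{-r}P_{\le8\lambda}\varphi,P_{\le\lambda}\psi_k)\|_{L^2_{t,x}}
 \|Q(\lambda^rP_\lambda\psi_i,P_{\le\lambda}\psi_l)\|_{L^2_{t,x}},
\]
possibly with $P_{\le\lambda/2}$ for $P_{\le\lambda}$. Since $r>0$, the maps
$f\mapsto(\lambda^{-r}P_{\le8\lambda}f)_\lambda$ and
$f\mapsto(\lambda^rP_\lambda f)_\lambda$ are bounded into $L^2_x\ell^2$ from
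$\dot H^{-r}$ and $\dot H^r$ respectively. Cauchy--Schwarz in $\lambda$ and
\eqref{eq:sq} complete the proof.
\end{proof}

\begin{corollary}\label{cor:tri}
Let $s\ge s_d$, $0\le\sigma\le\sigma_d$ and $\frac85<b<2$. For $\theta\ge0$,
define $Y$ by $\|f\|_Y^2=\|f\|_H^2+\theta^2\|f\|_{H^{s,\sigma}_m}^2$, with $Y=H$
if $\theta=0$. Then, uniformly in $m$ and $\theta$,
\[
 \|\cT(u_1,u_2,u_3)\|_{V^b(Y)}\lesssim\prod_{i=1}^3\|u_i\|_{U^2(Y)}.
\]
\end{corollary}

\begin{proof}
We have
$\|f\|_{H^{s,\sigma}_m}\approx\|f\|_{\dot H^s}+|m|^{s-\sigma}\|f\|_{\dot H^\sigma}$,
and similarly for $H$. So the norm of $Y$ is comparable to a nonnegative
combination of the $\dot H^r$ norms with $r\in\{s_d,\sigma_d,s,\sigma\}$. Take
the same combination of the estimates \eqref{eq:tri}, and use
$\|f\|_H\le\|f\|_Y$.
\end{proof}

\section{Proof of Theorem \ref{thm:gwp}}\label{sec:gwp}

\subsection{Existence, regularity and scattering}

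By Corollary \ref{cor:tri} and $V^a\subset U^2$, the real trilinear map $\cT$ is
bounded on $V^a(Y)$, uniformly in $m$ and $\theta$. Hence, if $\delta$ is small
and $\|f\|_Y<2\delta$, the map $u\mapsto f+\cT(u)$ is a contraction on the
closed ball of radius $4\delta$ in $V^a(Y)$. By the implicit function theorem,
its fixed point $u$ is a $C^\infty$ function of $f$.

Fix $\frac85<b<a$. Corollary \ref{cor:tri} shows that $u=f+\cT(u)$ lies in
$V^b(Y)$, and depends smoothly on $f$ in this space too. In particular, $u$ is
continuous in $Y$ and converges in $Y$ as $t\to\infty$.

Let $\|f\|_H\le\delta$, and take $\theta=0$. By \eqref{eq:l2}, $\psi=\cU u$ is a
scattering solution in $S^{s_d,\sigma_d}_m\cap C(\R_+;H)$. If also
$f\in H^{s,\sigma}_m$, choose $\theta>0$ so small that $\|f\|_Y<2\delta$. The
resulting fixed point lies in the ball used for $\theta=0$, so it is the same
solution. This gives all the claims in $H^{s,\sigma}_m$.

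\subsection{Uniqueness}

Let $\psi\in S^{s_d,\sigma_d}_m\cap C(\R_+;H)$ be any solution with
$\|f\|_H\le\delta$, and let $u=\cU(-t)\psi$. It suffices to show that
$\|u\|_{V^a(H)}\le2\delta$, since then $u$ is the fixed point found above.

By \eqref{eq:emb} and square summability, for every sufficiently large dyadic
$\Lambda\ge|m|$ we have
\[
 \|P_\lambda u\|_{V^a(H)}\le\delta\qquad\text{for all }\lambda>\Lambda.
\]
Fix such a $\Lambda$, and let $X(T)$ be the $V^a(H)$ norm of $P_{\le\Lambda}u$
on $[0,T]$. The operator $P_{\le\Lambda}$ maps $\dot H^{(d-3)/2}$ to $H$, so
\eqref{eq:duh} gives $P_{\le\Lambda}u\in C^1(\R_+;H)$. Hence $X$ is finite and
continuous, and $X(0)\le\delta$. Write
\[
 P_{\le\Lambda}u=P_{\le\Lambda}f+P_{\le\Lambda}\cT(P_{\le\Lambda}u)
 +\sum_{\lambda>\Lambda}P_{\le\Lambda}
 \big(\cT(P_{\le\lambda}u)-\cT(P_{\le\lambda/2}u)\big).
\]
The estimates of Section \ref{sec:mult} hold on $[0,T]$, as we may extend
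functions by a constant after time $T$. For $\lambda=2^n\Lambda$, the summand
consists of three trilinear terms, as in \eqref{eq:tele}. Each has one factor
$P_\lambda u$, whose $V^a(L^2)$ norm is $O(\lambda^{-s_d}\delta)$, and two
factors whose $V^a(H)$ norms are at most $X+n\delta$. Moreover
$\|P_{\le\Lambda}\|_{L^2\to H}\lesssim\Lambda^{s_d}$. So Corollary
\ref{cor:tri} and the case $r=0$ of Theorem \ref{thm:tri} give
\[
 X\le\delta+CX^3+C\sum_{n\ge1}2^{-ns_d}\delta(X+n\delta)^2\le\delta+C'(X+\delta)^3,
\]
with constants independent of $T$, $\Lambda$ and $m$. For small $\delta$,
continuity implies $X(T)\le2\delta$ for all $T$. Letting $T\to\infty$ and
$\Lambda\to\infty$ completes the proof of Theorem \ref{thm:gwp}. \qed

\medskip

Continuity is in fact automatic for a solution in $S^{s_d,\sigma_d}_m$. Each
$P_\lambda u$ is continuous by \eqref{eq:duh}, and $\sum_\lambda P_\lambda u$
converges in $H$ uniformly in $t$.

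\section{The massless and the non-relativistic limit}\label{sec:limits}

We treat both limits together. Uniform decay at large times is another
consequence of Lemma \ref{lem:orth}.

\begin{lemma}\label{lem:tail}
For $m\ne0$, $\ell>0$, $T\ge2$ and $\widehat g\in C_c^\infty(\R^d\setminus\{0\})$,
\[
 \|Q(\cU f,\cU g)\|_{L^2([\ell T,\infty)\times\R^d)}\lesssim
 T^{-1/4}\ell^{-1/2}\|f\|_{L^2}
 \sup_{0\le t\le\ell}\big\|(1+|x|^2)\cU(t)w(D)^2g\big\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Normalise $\|f\|_{L^2}=1$. Let $A_J'$ be associated with the current of $\cU f$
and a bounded interval $J\subset[\ell T,\infty)$. Let $A_I$ be associated with
$I=[0,\ell]$ and the static unit current $\rho=c_0(1+|x|^2)^{-2}$, $j=0$. For
$G=\ell^{-1}\ind_I\,\rho^{-1/2}\cU(t)w(D)^2g$ we have
\[
 |A_J'A_I^*G|=\ind_J\,Q(\cU f,\cU e^{-\varepsilon\lr D}g).
\]
Apply Lemma \ref{lem:orth}, let $\varepsilon\to0$, and exhaust
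$[\ell T,\infty)$ by intervals $J$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:massless} and \ref{thm:nonrel}]
A function $\psi$ solves \eqref{eq:c} if and only if $c^{-1/2}\psi(t/c,x)$
solves \eqref{eq:cd} with $m=c$. Since $\widetilde W_c=c^{-1/2}w_c(D)$, Theorem
\ref{thm:gwp} gives existence and uniqueness for $c<\infty$.

Consider a sequence $0<|m_n|\le1$ with $m_n\to0$, or a sequence
$1\le c_n\to\infty$. Let $v_n$ be the weighted profile appearing in the
conclusion of the respective theorem, and let $n=\infty$ denote the limiting
equation. Then
\[
 v_n=g_n+\cN_n(v_n,v_n,v_n),\qquad g_n\to g_\infty\text{ in }L^2,\qquad
 \|g_\infty\|_{L^2}\le\delta.
\]
For $n<\infty$, the trilinear maps are
\[
 \cN_n(h_1,h_2,h_3)(t)
 =W\cT\big(W^{-1}h_1(\cdot/\ell),W^{-1}h_2(\cdot/\ell),W^{-1}h_3(\cdot/\ell)\big)(\ell t).
\]
Here $(m,\ell,W)=(m_n,1,W_{m_n})$ in the massless case, and
$(m,\ell,W)=(c_n,c_n,w_{c_n}(D))$ in the non-relativistic case.

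\emph{Uniform bounds.} For each $\frac85<b<2$, the maps
$\cN_n:U^2(L^2)^3\to V^b(L^2)$ are uniformly bounded. This is Corollary
\ref{cor:tri} with $s=s_d$, except when $c=\infty$. In that case the standard
Strichartz estimate \cite{Caz} and fractional Leibniz rule \cite{GO} give, with
$q=\frac{6d}{3d-4}$,
\[
 \|\cV_\infty h\|_{L^3_tL^q_x}\lesssim\|h\|_{U^3(L^2)},\qquad
 \big\||D|^{\sigma_d}F_1(\phi_1,\phi_2,\phi_3)\big\|_{L^1_tL^2_x}\lesssim
 \prod_i\big\||D|^{\sigma_d}\phi_i\big\|_{L^3_tL^q_x},
\]
where $F_1$ is extended trilinearly by the formula in \eqref{eq:nls}. These
bounds also give small data existence for \eqref{eq:nls}, and uniqueness in the
class $|D|^{\sigma_d}\phi\in L^3_tL^q_x$. By the Littlewood--Paley inequality,
this class contains the one in Theorem \ref{thm:nonrel}.

Fix $\frac85<b<a$. If $\delta$ is small and $n$ is large or infinite,
contraction and uniqueness give $\|v_n\|_{V^b}\le4\delta$. Subtracting the
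equations, we obtain
\[
 \|v_n-v_\infty\|_{V^b}\lesssim\|g_n-g_\infty\|_{L^2}
 +\|(\cN_n-\cN_\infty)(v_\infty,v_\infty,v_\infty)\|_{V^b}.
\]
By \eqref{eq:l2}, it remains to prove that
$\cN_n(h_1,h_2,h_3)\to\cN_\infty(h_1,h_2,h_3)$ in $V^b$ for all
$h_i\in U^2(L^2)$. By density and the uniform bounds, we may take
$h_i=\ind_{I_i}(t)f_i$, with intervals $I_i$ and
$\widehat{f_i}\in C_c^\infty(\R^d\setminus\{0\})$. For $\frac85<b_0<b$ we have
\[
 \|u\|_{V^b}\lesssim\|u\|_{V^{b_0}}^{b_0/b}\|u\|_{L^\infty_tL^2_x}^{1-b_0/b}.
\]
So it is enough to prove convergence in $L^2_x$ uniformly on $\R_+$. Note that
all the functions $\cN_n(t)=\cN_n(h_1,h_2,h_3)(t)$ have Fourier support in one
fixed ball.

\emph{Bounded times.} In the massless case, the symbols of $\cU_m(t)$ and $W_m$
converge locally uniformly to those of $\cU_0(t)$ and $W_0$. Hence the Duhamel
integrands converge in $L^2_x$, locally uniformly in $t$.

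In the non-relativistic case, $c\lr\xi_c=c^2+\frac12|\xi|^2+o(1)$ and
$\cH_c(\xi)/\lr\xi_c\to\beta$. So \eqref{eq:prop} gives
$\cV_c(t)=e^{-ic^2t\beta}\cV_\infty(t)+o(1)$, locally uniformly in $(t,\xi)$.
Put $\phi_i=\cV_\infty|D|^{-\sigma_d}f_i$ and $\theta=c^2t$. On
$I_1\cap I_2\cap I_3$, the Duhamel integrand is
\[
 i|D|^{\sigma_d}\cV_\infty(-t)\beta\,e^{i\theta\beta}
 F(e^{-i\theta\beta}\phi_1,e^{-i\theta\beta}\phi_2,e^{-i\theta\beta}\phi_3)+o(1).
\]
The main term is a trigonometric polynomial in $\theta$, with coefficients in
$C^1_tL^2_x$. Its mean is the integrand of $\cN_\infty$, and the other terms
integrate to $O(c^{-2})$ by parts. Thus in both cases $\cN_n\to\cN_\infty$
uniformly on bounded intervals.

\emph{Large times.} Let $n<\infty$ and $t>T\ge2$. Put $\psi_i=\cU W^{-1}f_i$,
and test against a unit vector $h\in L^2$ with Fourier support in the fixed
ball. By Lemma \ref{lem:null},
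\[
 |\lr{h,\cN_n(t)-\cN_n(T)}|\lesssim\|Q(\cU Wh,\psi_3)\|_{L^2_{t,x}}
 \|Q(\psi_1,\psi_2)\|_{L^2([\ell T,\infty)\times\R^d)}.
\]
The following bounds depend on the $f_i$ but not on $n$. We have
$\|Wh\|_{L^2}\lesssim\ell^{1/2}$, $\|W^{-1}f_1\|_{L^2}\lesssim\ell^{-1/2}$ and
$\|W^{-1}f_3\|_H\lesssim1$. Since $\ell=\max\{1,|m|\}$, the symbol
\eqref{eq:prop} has uniformly bounded derivatives on the support of
$\widehat{f_2}$ for $0\le t\le\ell$. For these $t$, therefore,
\[
 \|(1+|x|^2)\cU(t)w(D)^2W^{-1}f_2\|_{L^2}\lesssim\ell^{1/2}.
\]
Lemmas \ref{lem:free} and \ref{lem:tail} now give
$\|\cN_n(t)-\cN_n(T)\|_{L^2}\lesssim T^{-1/4}$. By the convergence on bounded
intervals, this also holds for $n=\infty$. Hence $\cN_n\to\cN_\infty$ uniformly
on $\R_+$, and both theorems follow.
\end{proof}

\end{document}
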